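\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Pbar}{\overline{P}}

\begin{document}

\begin{center}
\LARGE\bf Exact Sensitivity Bounds With Any Number of Interactions Between Observed and Unobserved Covariates
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Heng and Small sharpened the Rosenbaum sensitivity bounds when an unobserved covariate interacts linearly with one observed covariate. With several interactions, the largest biases in different matched sets need not be attainable together, and the worst-case p-value becomes a global optimization problem. We solve this problem in finite samples for McNemar's test and the sign test. We prove that the exact p-value is jointly log-concave in the nonnegative pair-specific log odds ratios wherever it is at most $1/e$, and that the constant $1/e$ is optimal. Sharp sensitivity analysis is therefore a concave maximization for every convex class of interactions in which the direction of the unobserved covariate's effect is known. This covers any number of nonlinear and higher-order terms, and needs no additional sensitivity parameter. For general sign-score statistics, one concave program gives the worst-case distribution up to an explicit error of Berry--Esseen order. We also show that the exact problem is NP-hard if any one of the restrictions on the level, the scores, the direction of the effect, or the size of the matched sets is dropped.
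\end{abstract}

\noindent{\it Keywords:} Causal inference; Interaction terms; Log-concavity; Matching; Poisson binomial distribution; Sensitivity analysis.

\section{Introduction}

Matching makes treated and control units comparable in their observed covariates, but it leaves open the possibility that they differ in a covariate that was not recorded. The sensitivity analysis of \citet{R87,R02} allows the odds of treatment of two matched units to differ by a factor of at most $\Gamma$ and reports the largest p-value compatible with this constraint. That p-value assigns the largest permitted bias to every matched set.

\citet{HS21} pointed out that such an assignment is generally impossible if the unobserved covariate interacts with the observed ones (an $X$-$U$ interaction). For a single linear two-way interaction, their Theorem 2 gives sharp set-specific bounds in terms of $\Gamma$ and one more parameter $\lambda$. They left multiple, nonlinear and higher-order interactions open, noting that adding sensitivity parameters would make the analysis hard to interpret. For the same reason, \citet{HCK} suggest examining one or two interactions at a time. An alternative is to treat the unknown interaction coefficients as nuisance parameters and maximize the p-value over them. The difficulty is that a valid test needs the \emph{global} maximum.

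Exact maxima are known for some constraint sets of special shape. \citet{HaS17} bound the average bias in McNemar's test, and \citet{WL} treat separate bounds for each pair and bounds on quantiles of the biases. Other models of heterogeneous confounding appear in \citet{FH19}, \citet{LFX} and \citet{FHZ}. For more general constraints, convex programming has been applied to a normal approximation \citep{FS16,HSW}. The closest probabilistic results are those of \citet{H56}, \citet{G75} and \citet{BP83}, which compare tails of Bernoulli sums whose success probabilities are ordered by majorization. They do not locate the maximum over a class of interactions, which usually has no permutation symmetry. \citet{Ro19} studied the point probabilities of Bernoulli sums under a logit model, and found that log-concavity fails in general but can hold locally in large samples.

In this article we prove that the exact upper tail is log-concave in the nonnegative log odds wherever it is at most $1/e\approx0.368$, for every sample size (Theorem~\ref{thm:main}). This extends the sharp analysis of \citet{HS21} for McNemar's test, the test used in their application, from one interaction to arbitrary convex classes of interactions. We then determine how far the conclusion carries over to other statistics and designs (Theorems~\ref{thm:scores} and~\ref{thm:hard}). All proofs are in the Appendix.

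\section{A brief review of sensitivity bounds with one interaction}

There are $I$ matched sets. Set $i$ has $n_i\ge2$ units, which share the observed covariates $\x_i$. Unit $j$ in set $i$ has treatment indicator $Z_{ij}$ and unobserved covariate $u_{ij}\in[0,1]$. Let $\mathcal F$ collect the covariates and potential outcomes. Given $\mathcal F$, the $Z_{ij}$ are independent with means $\pi_{ij}$. Inference is conditional on $\mathcal F$ and on the event $\mathcal Z$ that each set has exactly one treated unit. We test Fisher's null hypothesis of no effect, under which the outcomes are fixed.

Consider bounds of the form
\begin{equation}\label{eq:or}
\Gamma_i^{-1}\le\frac{\pi_{ij}(1-\pi_{ij'})}{\pi_{ij'}(1-\pi_{ij})}\le\Gamma_i\qquad\text{for all }i,j,j'.
\end{equation}
The Rosenbaum bounds take $\Gamma_i=\Gamma$. \citet{HS21} assume that
$\mathrm{logit}(\pi_{ij})=g(\x_i)+(\gamma+\beta\widetilde x_i)u_{ij}$, where $\widetilde x_i$ is one covariate rescaled to $[0,1]$, and put $\lambda=(\gamma+\beta)/\gamma$. For $\lambda\ge1$ their sharp bounds are
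\begin{equation}\label{eq:hs}
\Gamma_i=\Gamma^{\lambda^{-1}+(1-\lambda^{-1})\widetilde x_i}.
\end{equation}

In a paired study, a sign-score statistic is $\sum_i d_i\sum_jc_{ij}Z_{ij}$, where $d_i\ge0$ and $c_{ij}\in\{0,1\}$ depend only on the outcomes. Call pair $i$ \emph{informative} if $d_i>0$ and $c_{i1}\ne c_{i2}$, and label these pairs $1,\dots,n$. After subtracting the constant contributed by the other pairs, the statistic is
\[
T=\sum_{i=1}^nd_iB_i,\qquad B_i=c_{i1}Z_{i1}+c_{i2}Z_{i2},
\]
and the $B_i$ are independent Bernoulli variables. McNemar's test and the sign test have \emph{unit scores}, $d_i=1$. Write $p(s)=e^s/(1+e^s)$, and for $\theta\in\mathbb R^n$ define
\[
P_t(\theta)=\pr(T\ge t)\quad\text{when}\quad \pr(B_i=1)=p_i=p(\theta_i).
\]
We put $q_i=1-p_i$. The largest p-value under \eqref{eq:or} is $P_t(\log\Gamma_1,\dots,\log\Gamma_n)$.

\section{Set-by-set bounds are loose in the presence of several X-U interactions}

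We consider the model
\begin{equation}\label{eq:model}
\mathrm{logit}(\pi_{ij})=g(\x_i)+h(\x_i)u_{ij},\qquad u_{ij}\in[0,1],\quad h\in\cH,
\end{equation}
where $g$ is arbitrary and the class $\cH$ expresses what is assumed about the interactions. We suppose that the vectors $(h(\x_1),\dots,h(\x_I))$, $h\in\cH$, form a nonempty compact set. The worst-case p-value is
\[
\Pbar=\max_{h\in\cH}\max_{\mathbf u}\ \pr(T\ge t\mid\mathcal F,\mathcal Z).
\]
For a paired study let $\Theta=\{(|h(\x_1)|,\dots,|h(\x_n)|):h\in\cH\}\subset[0,\infty)^n$.

\begin{proposition}\label{prop:loose}
Under \eqref{eq:model}, the smallest constants for which \eqref{eq:or} always holds are $\overline\Gamma_i=\max_{h\in\cH}e^{|h(\x_i)|}$. For a sign-score statistic,
\[
\Pbar=\max_{\theta\in\Theta}P_t(\theta)\le P_t(\log\overline\Gamma_1,\dots,\log\overline\Gamma_n).
\]
With unit scores and $1\le t\le n$, the inequality is strict unless a single $h$ attains $\overline\Gamma_i$ in all the informative pairs.
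\end{proposition}

The set $\Theta$ is convex whenever $\cH$ is convex and, for each $i$, the value $h(\x_i)$ does not change sign as $h$ ranges over $\cH$. Examples are classes of nonnegative functions defined by additivity, monotonicity, Lipschitz conditions, or linear inequalities on regression coefficients.

One such class keeps the two parameters $(\Gamma,\lambda)$ however many interactions there are. Let $\phi_1,\dots,\phi_K$ be any functions of $\x$ with values in $[0,1]$, such as rescaled covariates, their products or nonlinear transformations. For $\Gamma,\lambda\ge1$ let $\cH_{\Gamma,\lambda}$ consist of the functions
\[
h=\gamma+\sum_{k=1}^K\beta_k\phi_k,\qquad \gamma\ge0,\quad\beta_k\ge0,\quad \lambda\gamma\le\gamma+\sum_{k=1}^K\beta_k\le\log\Gamma .
\]
Thus $\Gamma$ bounds the bias when all the $\phi_k$ equal one, and the effect of $u$ is then at least $\lambda$ times its effect when they all equal zero. Nothing is assumed about the relative sizes of the interactions. Let $\mathcal W=\{w\in[0,1]^K:\sum_kw_k=1\}$.

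\begin{proposition}\label{prop:K}
For every $h\in\cH_{\Gamma,\lambda}$ there is a $w\in\mathcal W$, common to all matched sets, such that \eqref{eq:or} holds with
\begin{equation}\label{eq:new}
\Gamma_i=\Gamma_i(w)=\Gamma^{\lambda^{-1}+(1-\lambda^{-1})\sum_kw_k\phi_k(\x_i)}.
\end{equation}
Conversely, for every $w\in\mathcal W$, some $h\in\cH_{\Gamma,\lambda}$ and $\mathbf u$ attain these bounds in all sets at once.
\end{proposition}

When $K=1$ and $\phi_1=\widetilde x$, formula \eqref{eq:new} is \eqref{eq:hs}, and nothing is left to maximize. This is no longer so when $K\ge2$.

\begin{example}\label{ex}
Let the $\phi_k$ indicate $K\ge2$ risk factors, let $\Gamma,\lambda>1$, and suppose that each informative pair has exactly one factor and every factor occurs. Then $\overline\Gamma_i=\Gamma$ in every informative pair, so the best set-by-set bounds gain nothing over the Rosenbaum bounds. Yet if the pairs with one factor have bias $\Gamma$, all the other informative pairs have bias at most $\Gamma^{1/\lambda}$.
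\end{example}

Both propositions are elementary. The substantive problem is to maximize $P_t$ over $\Theta$.

\section{Sharp p-value bounds accounting for any number of X-U interactions}

The following is our main result.

\begin{theorem}\label{thm:main}
Suppose that the scores are $d_i=1$.
\begin{enumerate}
\item[(a)] For all integers $1\le t\le n$, the Hessian of $\log P_t$ is negative semidefinite at every $\theta\in[0,\infty)^n$ with $P_t(\theta)\le1/e$. Moreover,
\[
L_t(\theta)=\log\min\{P_t(\theta),1/e\}
\]
is concave on the whole of $[0,\infty)^n$.
\item[(b)] The constant $1/e$ is optimal. For every $\alpha>1/e$ there are $n$, $t$ and a line segment in $[0,\infty)^n$ on which $P_t<\alpha$ and $P_t$ has a strict local maximum that is not a global maximum.
\end{enumerate}
\end{theorem}

The Hessian of $\log P_t$ is $\mathrm{cov}(B\mid T\ge t)-\mathrm{cov}(B)$, where $B=(B_1,\dots,B_n)$. Part (a) therefore says that, when all $p_i\ge1/2$, conditioning on an upper tail of probability at most $1/e$ does not increase the variance of any linear combination of the $B_i$.

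Theorem~\ref{thm:main} turns a trial value of $\theta$ into a two-sided bound on the worst-case p-value. Let $b_i=\pr(B_i=1\mid T\ge t)$, computed at $\theta$, and define
\[
\delta(\theta)=\max_{\eta\in\Theta}\sum_{i=1}^n(b_i-p_i)(\eta_i-\theta_i).
\]

\begin{corollary}\label{cor}
Consider McNemar's test or the sign test under \eqref{eq:model}, with $\Theta$ convex. If $\theta\in\Theta$ and $P_t(\theta)e^{\delta(\theta)}<1/e$, then
\[
P_t(\theta)\le\Pbar\le P_t(\theta)e^{\delta(\theta)} .
\]
In particular, every local maximizer $\theta$ of $P_t$ on $\Theta$ with $P_t(\theta)<1/e$ satisfies $P_t(\theta)=\Pbar$.
\end{corollary}

\begin{remark}\label{rem}
If $\Theta$ is a finite union of compact convex sets, the corollary applies to each of them. This covers interactions whose directions are unknown. It also covers a convex class of linear models with $K+1$ coefficients in which $h$ may change sign, because the hyperplanes $h(\x_i)=0$ divide the coefficient space into $O(n^K)$ cones.
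\end{remark}

\section{Implementation of the sharp bounds and extensions to other tests}

The probability $P_t(\theta)$ and each $b_i$ can be computed by convolution in $O(n^2)$ operations. One maximizes the concave function $L_t$ over $\Theta$, and uses Corollary~\ref{cor} as a stopping rule. The maximum is $\log\min\{\Pbar,1/e\}$, which decides the test exactly at every level below $1/e$. For $\cH_{\Gamma,\lambda}$, Proposition~\ref{prop:K} allows us to replace $\Theta$ by $\{(\log\Gamma_i(w))_{i\le n}:w\in\mathcal W\}$. This is an affine image of the simplex, so $\delta$ is a maximum of $K$ numbers.

The partial derivatives of $\log P_t$ lie in $[0,1/2]$, and $P_t\ge2^{-n}$. Hence, for a class of any dimension given by rational linear inequalities, with $h\geq 0$, the ellipsoid method \citep{GLS} finds $\min\{\Pbar,1/e\}$ within a factor $1+\epsilon$ in time polynomial in the input size and $\log(1/\epsilon)$.

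One would like Theorem~\ref{thm:main} to hold for every sign-score statistic, perhaps with a smaller constant. It does not. For Wilcoxon's scores $d_i=i$ and $t=n(n+1)/2-2$,
\[
P_t(\theta)=(1-q_1q_2)\prod_{i\ge3}p_i.
\]
This can be arbitrarily small, and on a line where only $\theta_1,\theta_2$ vary and their sum is fixed it has a strict minimum at $\theta_1=\theta_2$. Nevertheless, a single concave program comes close to the worst case for all $t$ at once. As in \citet{GKR}, we maximize the null expectation, although here the maximization does not separate across matched sets.

\begin{theorem}\label{thm:scores}
Let $d_1,\dots,d_n>0$ and let $\Theta\subset[0,\log\Gamma]^n$ be compact and convex. Let $\theta^*$ maximize the concave function $\sum_id_ip(\theta_i)$ over $\Theta$. Then, for every $t$,
\[
P_t(\theta^*)\le\Pbar\le P_t(\theta^*)+0.15\,\frac{(1+\Gamma)^3}{\Gamma^{3/2}}\,\frac{\sum_id_i^3}{(\sum_id_i^2)^{3/2}} .
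\]
\end{theorem}

The right side is a valid p-value in finite samples. For unit or Wilcoxon scores and fixed $\Gamma$, it exceeds the sharp bound by $O(n^{-1/2})$, whatever the number of interactions.

Finally, unless $\mathrm P=\mathrm{NP}$, the efficient exact analysis does not survive the removal of any one of four restrictions: a small p-value, unit scores, a known sign of $h$, and pairs. In the next theorem, the input specifies $\cH$ by a rational polytope of coefficients, of which each $h(\x_i)/\log2$ is a rational affine function.

\begin{theorem}\label{thm:hard}
Fix $\alpha\in(0,1/2)$. The following problems are NP-hard, even when $|h|\le\log2$.
\begin{enumerate}
\item[(a)] For pairs with $h\ge0$, deciding whether $\Pbar$ is at least a given rational number, either for McNemar's test with no restriction on $\Pbar$, or for sign-score statistics with two distinct scores on instances with $\Pbar\le\alpha$.
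\item[(b)] Distinguishing $\Pbar\le\alpha$ from $\Pbar\ge1-\alpha$, either for McNemar's test when $h$ may change sign, or for the Mantel--Haenszel test in matched triples with $h\ge0$.
\end{enumerate}
\end{theorem}

\section{Illustration: several risk factors that modify a hidden bias}

Consider a hypothetical study of the kind in Example~\ref{ex}. It has $n=20$ discordant pairs, divided equally among $K$ risk factors, and in $t=17$ of them the treated unit had the event. We use a balanced design so that the answer can be checked by hand. The objective $L_t$ is then concave and symmetric in $w$, so it is maximized at $w_k=1/K$. The sharp p-value is a binomial tail with odds $\Gamma^{1/\lambda+(1-1/\lambda)/K}$, provided that this tail is below $1/e$.

\begin{table}[ht]
\centering
\caption{P-values of McNemar's test at $\Gamma=2$, and the largest $\Gamma$ at which the sharp p-value is at most $0.05$. For the Rosenbaum bounds, that value of $\Gamma$ is $1.9$.}\label{tab}
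\smallskip
\begin{tabular}{cccccc}
\toprule
$K$&$\lambda$&Set-by-set&One at a time&Sharp&Sensitivity value\\
\midrule
2&2&0.0604&0.0274&0.0283&2.4\\
2&4&0.0604&0.0171&0.0184&2.8\\
4&2&0.0604&0.0180&0.0184&2.8\\
4&4&0.0604&0.0085&0.0091&4.4\\
\bottomrule
\end{tabular}
\end{table}

In Table~\ref{tab}, the set-by-set bounds $\overline\Gamma_i$ fail to reject at level $0.05$, while the sharp analysis rejects in every row. The column ``One at a time'' applies \eqref{eq:hs} to each factor separately and reports the largest p-value. It examines only the vertices of $\mathcal W$, and so understates the worst case when the interactions can act together.

\section{Discussion}

An investigator who suspects several $X$-$U$ interactions need not choose among them or give each its own sensitivity parameter. It is enough to state what is believed as convex constraints, for instance through $\cH_{\Gamma,\lambda}$. For McNemar's test and the sign test, Corollary~\ref{cor} then certifies the worst-case p-value at any conventional level, and the maximizer shows which combination of interactions is most damaging. The gain over the Rosenbaum bounds comes from the assumed constraints, such as $\lambda>1$, and these must be justified on scientific grounds.

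Some limitations remain. For unequal scores our bound is sharp only up to the error in Theorem~\ref{thm:scores}, which can be large in small studies. With multiple controls, the odds ratio bounds in Propositions~\ref{prop:loose} and~\ref{prop:K} still hold, but Theorem~\ref{thm:hard} shows that computing the p-value efficiently requires more structure than convexity. We have also assumed exact matching and have not considered Neyman's weak null hypothesis.

\section*{Appendix}

\subsection*{Proofs of Propositions~\ref{prop:loose} and~\ref{prop:K}}

\begin{proof}[Proof of Proposition~\ref{prop:loose}]
The odds ratio in \eqref{eq:or} is $\exp\{h(\x_i)(u_{ij}-u_{ij'})\}$, whose maximum over $\mathbf u$ is $e^{|h(\x_i)|}$. This gives the first claim. For fixed $h$, the log odds of $B_i$ ranges over $[-|h(\x_i)|,|h(\x_i)|]$, separately in each informative pair. Since $P_t$ is nondecreasing in each coordinate, the displayed statement follows. With unit scores and $1\le t\le n$ it is strictly increasing in each coordinate, which gives the last claim.
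\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:K}]
Put $s=\sum_k\beta_k$ and choose $w\in\mathcal W$ with $\beta=sw$. Let $a_i=\sum_kw_k\phi_k(\x_i)\in[0,1]$. Then
\[
0\le h(\x_i)=(1-a_i)\gamma+a_i(\gamma+s)\le\{(1-a_i)/\lambda+a_i\}\log\Gamma=\log\Gamma_i(w).
\]
Given $w$, the choice $\gamma=\lambda^{-1}\log\Gamma$, $\beta=(1-\lambda^{-1})(\log\Gamma)w$ gives $h(\x_i)=\log\Gamma_i(w)$ for every $i$. Now take $u_{i1}=1$ and $u_{i2}=0$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}

We use the classical fact that a sum of independent Bernoulli variables has a log-concave mass function, supported on an interval. It has the following consequence.
\begin{quote}
(M) If $W$ is a sum of independent nondegenerate Bernoulli variables, one of which is $B_l$, then $\pr(B_l=1\mid W=k)$ is nondecreasing in $k$.
\end{quote}
Indeed, the conditional odds are $(p_l/q_l)f(k-1)/f(k)$, where $f$ is the mass function of $W-B_l$.

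Write $T_{-i}=T-B_i$ and $T_{-ij}=T-B_i-B_j$. The first lemma reduces the sign of the Hessian to a condition on pairs of coordinates. Its last step, which compares the rows of a matrix at the extreme coordinates of an eigenvector, adapts the usual argument for Dobrushin's ergodic coefficient.

\begin{lemma}\label{lem:hess}
Let $2\le t\le n-1$ and $\theta\in[0,\infty)^n$. Suppose that
\begin{equation}\label{eq:cond}
\pr(T_{-ij}=t-2)\ge\pr(T_{-ij}=t-1)\qquad\text{for all }i\ne j .
\end{equation}
Then the Hessian $H$ of $\log P_t$ at $\theta$ is negative semidefinite.
\end{lemma}

\begin{proof}
For any nonempty event $E$ determined by $B$, we have $\partial\log\pr(E)/\partial\theta_l=\pr(B_l=1\mid E)-p_l$. Conditioning on $B_i$ gives a second formula for the gradient, so that
\begin{equation}\label{eq:grad}
r_i:=\frac{\partial\log P_t}{\partial\theta_i}=b_i-p_i=\frac{p_iq_i\,\pr(T_{-i}=t-1)}{P_t}>0 .
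\end{equation}
Define the matrix $A$ by
\[
A_{ii}=q_i,\qquad A_{il}=\pr(B_l=1\mid T_{-i}=t-1)\quad(l\ne i).
\]
Taking the logarithmic derivative of the fraction in \eqref{eq:grad} gives
\begin{equation}\label{eq:H}
H_{il}=r_i(A_{il}-b_l)\qquad\text{for all }i,l.
\end{equation}
We establish three properties of $A$.

(i) \emph{Row $i$ has sum $t-1+q_i$.} This is immediate from the definition.

(ii) \emph{$A_{il}\le b_l$ for all $i,l$.} For $l=i$ we have $q_i\le p_i\le b_i$. For $l\ne i$, let $\chi(k)=\pr(B_l=1\mid T_{-i}=k)$. Since $B_i$ is independent of $(B_l,T_{-i})$, we have $b_l=E\{\chi(T_{-i})\mid T\ge t\}$. The event $T\ge t$ implies $T_{-i}\ge t-1$, so (M) gives $b_l\ge\chi(t-1)=A_{il}$.

(iii) \emph{If $i\ne j$ and $p_i\le p_j$, then $A_{il}\le A_{jl}$ for all $l\ne j$.} Let $\rho=\pr(T_{-ij}=t-2)/\pr(T_{-ij}=t-1)$, which is at least one by \eqref{eq:cond}. Then
\[
A_{ij}=\frac{\rho p_j}{\rho p_j+q_j}\ \ge\ \frac{\rho p_i}{\rho p_i+q_i}=A_{ji}\ \ge\ p_i\ \ge\ q_i=A_{ii}.
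\]
This proves the case $l=i$. For $l\ne i,j$, let $\psi(k)=\pr(B_l=1\mid T_{-ij}=k)$. Conditioning on $B_j$ gives
\[
A_{il}=\psi(t-1)-A_{ij}\{\psi(t-1)-\psi(t-2)\},
\]
and $A_{jl}$ is the same expression with $A_{ji}$ in place of $A_{ij}$. The term in braces is nonnegative by (M), so $A_{il}\le A_{jl}$.

Suppose now that $H$ has a positive eigenvalue, and let $R=\mathrm{diag}(r_1,\dots,r_n)$. The matrix $R^{-1}H$ is similar to the symmetric matrix $R^{-1/2}HR^{-1/2}$, which also has a positive eigenvalue. By \eqref{eq:H} there are $\kappa>0$ and a real vector $a\ne0$ such that
\begin{equation}\label{eq:eig}
\kappa a_i=\sum_l(A_{il}-b_l)a_l\qquad\text{for all }i.
\end{equation}
If $a\ge0$, then (ii) and \eqref{eq:eig} force $a=0$. The same applies to $-a$, so $a$ has entries of both signs. Let $a_i>0$ be a largest entry and $a_j<0$ a smallest one. Replacing $a$ by $-a$ exchanges their roles, so we may assume that $p_i\le p_j$. Subtracting row $j$ of \eqref{eq:eig} from row $i$ and using (i), we obtain
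\[
\kappa(a_i-a_j)=\sum_l(A_{il}-A_{jl})a_l=\sum_{l\ne j}(A_{il}-A_{jl})(a_l-a_j)+(q_i-q_j)a_j .
\]
The last sum is nonpositive by (iii), and $(q_i-q_j)a_j\le0$. The left side is positive, a contradiction.
\end{proof}

The second lemma supplies the constant. It combines the reduction to shifted binomial laws of \citet{H56} with the one-dimensional form of the inequality of \citet{Gr60}. We include both arguments.

\begin{lemma}\label{lem:mode}
Let $W$ be a sum of $N$ independent Bernoulli variables, with mass function $f$. If $f(k-1)=f(k)>0$, then $\pr(W\ge k)\ge1/e$.
\end{lemma}

\begin{proof}
Let $C\subset[0,1]^N$ be the set of vectors of success probabilities for which $f(k-1)=f(k)>0$. On $C$, log-concavity shows that this common value is the maximum of $f$, so it is at least $1/(N+1)$. Hence $C$ is compact. Among the minimizers of $\pr(W\ge k)$ on $C$, choose one with the largest $\sum_ip_i^2$.

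Suppose that two of its coordinates satisfy $0<p_1<p_2<1$, and hold the others fixed. Every value of $f$ is an affine function of $(s,z)=(p_1+p_2,p_1p_2)$, and all sufficiently close values of $(s,z)$ arise from admissible $(p_1,p_2)$. There is therefore a short segment centered at $(s,z)$ along which we stay in $C$. On it, $\pr(W\ge k)$ is affine with a minimum at the center, and hence constant. But $p_1^2+p_2^2=s^2-2z$ is convex and nonconstant on the segment, so it is larger at one end than at the center. This contradicts our choice.

Thus, at the chosen minimizer, $W$ is an integer $k_0$ plus a binomial variable with parameters $M$ and $\pi\in(0,1)$. Put $r=k-k_0$. The condition $f(k-1)=f(k)>0$ gives $1\le r\le M$ and $\pi=r/(M+1)$. Let $U$ be the $r$th smallest of $M$ independent uniform variables, with distribution function $F$. Then $E(U)=\pi$ and $\pr(W\ge k)=F(\pi)$. The beta density of $U$ is log-concave, so $F$ is log-concave. Since $F(U)$ is uniform, Jensen's inequality gives
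$\log F(\pi)\ge E\{\log F(U)\}=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
If $t=1$, then $P_t\ge1/2$ on $[0,\infty)^n$ and there is nothing to prove. If $t=n$, then $\log P_t=\sum_i\log p(\theta_i)$ is concave. Let $2\le t\le n-1$, and suppose that \eqref{eq:cond} fails at $\theta$ for some $i\neq j$.

Define $\theta'$ by $\theta'_i=\theta'_j=0$ and $\theta'_l=\theta_l-s$ for $l\ne i,j$. These last coordinates may be negative. The change multiplies $\pr(T_{-ij}=t-1)/\pr(T_{-ij}=t-2)$ by $e^{-s}$, so we can choose $s>0$ to make this ratio one. Let $W$ have the law of $T_{-ij}$ under $\theta'$. By strict monotonicity of $P_t$ and Lemma~\ref{lem:mode},
\begin{align*}
P_t(\theta)>P_t(\theta')&=\pr(W\ge t)+\tfrac34\pr(W=t-1)+\tfrac14\pr(W=t-2)\\
&=\pr(W\ge t-1)\ge1/e .
\end{align*}
So $P_t(\theta)\le1/e$ implies \eqref{eq:cond}, and Lemma~\ref{lem:hess} proves the claim about the Hessian.

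If $L_t$ were not concave, it would lie strictly below one of its chords somewhere. Take a maximal open interval on which it does so. There $L_t<-1$, because the chord is at most $-1$. On this interval, therefore, $L_t=\log P_t$ is concave. By continuity it agrees with the chord at both ends, so it cannot lie below the chord in between.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take $n=N+2$ and $t=n-1$, so that
\[
P_t(\theta)=\frac{1+\sum_ie^{-\theta_i}}{\prod_i(1+e^{-\theta_i})}.
\]
For $\epsilon>0$, consider the segment $\theta_1=s$, $\theta_2=\epsilon-s$, $\theta_3=\dots=\theta_n=2\epsilon+\log N$, where $0\le s\le3\epsilon/4$. With $z=2e^{-\epsilon/2}\cosh(s-\epsilon/2)$,
\[
P_t=\frac{1+e^{-2\epsilon}+z}{1+e^{-\epsilon}+z}\Big(1+\frac{e^{-2\epsilon}}N\Big)^{-N}.
\]
This is strictly increasing in $z$, and hence in $|s-\epsilon/2|$. So $s=3\epsilon/4$ is a strict local maximizer, while $s=0$ gives a larger value. The first factor is less than one. The second tends to $1/e$ as $\epsilon\to0$ and $N\to\infty$, so it can be made less than $\alpha$.
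\end{proof}

\subsection*{Proof of Corollary~\ref{cor}}

\begin{proof}
Since $\delta(\theta)\ge0$, we have $P_t(\theta)<1/e$, so $L_t=\log P_t$ near $\theta$. By concavity and \eqref{eq:grad}, every $\eta\in\Theta$ satisfies $L_t(\eta)\le\log P_t(\theta)+\delta(\theta)<-1$. Thus $L_t(\eta)=\log P_t(\eta)$, and the bounds follow from Proposition~\ref{prop:loose}. At a local maximizer, the derivative toward every $\eta\in\Theta$ is nonpositive, so $\delta(\theta)=0$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:scores}}

\begin{proof}
The lower bound is immediate. Let $v=p'=p(1-p)$, and put
\[
D=\sum_id_i^3,\qquad s_0^2=\frac{\Gamma}{(1+\Gamma)^2}\sum_id_i^2,\qquad\varepsilon=D/s_0^3 .
\]
Fix $\theta\in\Theta$. Let $(\mu,\sigma)$ and $(\mu_*,\sigma_*)$ be the mean and standard deviation of $T$ under $\theta$ and $\theta^*$. Then $\sigma,\sigma_*\ge s_0$. Put $\Delta=\mu_*-\mu\ge0$.

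We first show that the variance can change only at a cost in the mean. On $[0,\infty)$, the function $v$ is decreasing and $|v'|\le1/(6\sqrt3)<1/10$. Hence, for $a,s\ge0$,
\[
p(a)+v(a)(s-a)-p(s)=\int_a^s\{v(a)-v(y)\}\,dy\ge5\{v(a)-v(s)\}^2 ,
\]
because the integrand has constant sign and absolute value at least $|v(a)-v(s)|-|y-s|/10$. Optimality of $\theta^*$ gives $\sum_id_iv(\theta_i^*)(\theta_i-\theta_i^*)\le0$, so
$\Delta\ge5\sum_id_i\{v(\theta_i^*)-v(\theta_i)\}^2$.
By the Cauchy--Schwarz inequality, $|\sigma^2-\sigma_*^2|\le(D\Delta/5)^{1/2}$, and therefore
\[
|\sigma-\sigma_*|\le\{D\Delta/(20s_0^2)\}^{1/2}.
\]

For $r\in[0,1]$ let $\sigma_r=\sigma_*+r(\sigma-\sigma_*)$ and $z_r=(t-\mu_*+r\Delta)/\sigma_r$. Let $\varphi$ and $\overline\Phi$ be the standard normal density and upper tail. Using $c\sqrt\Delta-\Delta\le c^2/4$ and $z^2\varphi(z)\le0.3$, we find
\[
\frac{d}{dr}\overline\Phi(z_r)=\varphi(z_r)\frac{z_r(\sigma-\sigma_*)-\Delta}{\sigma_r}\le z_r^2\varphi(z_r)\frac{D}{80s_0^3}\le0.004\,\varepsilon .
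\]
So the normal approximation to $P_t(\theta)$ exceeds that to $P_t(\theta^*)$ by at most $0.004\,\varepsilon$.

By the Berry--Esseen inequality for independent summands \citep{Sh10}, the error of each approximation is at most $0.56$ times the sum of the third absolute central moments, divided by the cube of the standard deviation. These moments are $d_i^3p_iq_i(1-2p_iq_i)\le d_i^3/8$, so each error is at most $0.07\,\varepsilon$. Altogether, $P_t(\theta)\le P_t(\theta^*)+0.144\,\varepsilon$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:hard}}

\begin{proof}
It is NP-complete to decide whether a system of equations $s_a+s_b+s_c=1$ in $k$ variables has a solution in $\{0,1\}^k$ \citep{Sc78}. Let the polytope of coefficients be the set $\mathcal S$ of solutions in $[0,1]^k$. It contains $(1/3,\dots,1/3)$. If there is no binary solution, then every $s\in\mathcal S$ has a coordinate in $[1/3,2/3]$. Otherwise, rounding would change each left side by less than one and so produce a binary solution.

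(a) For each $l\le k$, create two informative pairs with score one, having $h=s_l\log2$ and $h=(1-s_l)\log2$. Add $M$ informative pairs with score $2k$ and $h=0$, and let $t=2kM+1$. Then $T\ge t$ exactly when $B_i=1$ in all $M$ added pairs and in at least one other pair. Thus
\[
\Pbar=\max_{s\in\mathcal S}\ 2^{-M}\Big\{1-\prod_{l=1}^k(3+2^{s_l}+2^{1-s_l})^{-1}\Big\}.
\]
We have $3+2^{s_l}+2^{1-s_l}\le6$, with equality exactly when $s_l\in\{0,1\}$. So $\Pbar\ge2^{-M}(1-6^{-k})$ if and only if there is a binary solution. Taking $M=0$ proves the first claim, and taking $M$ with $2^{-M}\le\alpha$ proves the second.

(b) For the first claim, create for each $l$ a group of $M$ discordant pairs with $h=(2s_l-1)\log2$. For the second, create for each $l$ a group of $M$ triples with $h=s_l\log2$ and $M$ triples with $h=(1-s_l)\log2$, each triple containing exactly one unit with the event. The Mantel--Haenszel statistic counts treated units with the event, and the largest probability that such a triple contributes one is $e^h/(e^h+2)$.

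Given $s$, under the worst $\mathbf u$ the statistic has variance at most $kM/2$ and mean $M\sum_lm(s_l)$, where in the two cases
\[
m(y)=p(|2y-1|\log2),\qquad m(y)=p\{(y-1)\log2\}+p(-y\log2).
\]
Both functions are symmetric about $1/2$ and strictly increasing in $|y-1/2|$, the second because $p$ is strictly convex on $(-\infty,0]$. So there is a rational $c>0$ with $m(y)\le m(0)-c$ on $[1/3,2/3]$. A binary solution gives mean $Mkm(0)$. If none exists, every $s\in\mathcal S$ gives mean at most $Mkm(0)-Mc$.

Take $t=\lceil Mkm(0)-Mc/2\rceil$ and an integer $M=O(k)$ with $M\ge2k/(\alpha c^2)$. Chebyshev's inequality gives $\Pbar\ge1-\alpha$ if there is a binary solution, and $\Pbar\le\alpha$ otherwise.
\end{proof}

\end{document}
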